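# The longest edge in the random assignment problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the most expensive edge of the minimum-cost perfect matching in an $n\times n$ matrix of i.i.d. costs. For uniform costs, Frieze and Sorkin showed that it has order $(\log n)/n$. We prove that it equals $(\log n+\log\log n+G_n)/n$, where $G_n$ converges to the Gumbel law. The most expensive edges form a Poisson process in the limit, and this process is asymptotically independent of the total cost. We also treat costs whose distribution function behaves like $x^q$ near zero, and find a transition at $q=1$. The ratio of the longest edge to its trivial lower bound, the largest row or column minimum, tends to $\max\{1,2^{1-1/q}\}$. For $q<1$ the limit law is again identified.

**Keywords:** random assignment, longest edge, extreme-value distribution, Poisson approximation, asymptotic independence, pseudo-dimension.

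## 1. Introduction

This paper concerns the optimizer of the random assignment problem
$$S_n=\min_{\pi}\sum_{i=1}^n c_{i\pi(i)}, \tag{1}$$
where the costs $c_{ij}$ are i.i.d. positive random variables and $\pi$ runs over all permutations. A permutation is a perfect matching between the rows and the columns. Our question is how expensive the worst edge of the optimal matching is. We begin with some background.

The sum in (1) is well understood. For uniform or exponential costs, Mézard and Parisi [9] predicted that $S_n\to\zeta(2)$, and Aldous [1] proved it. The exact mean for exponential costs was found in [8, 11], and Mordant [10] recently proved a central limit theorem. Costs with $P(c_{11}\le x)\sim x^q$ as $x\downarrow0$ imitate distances in dimension $q$, and $q$ is called the pseudo-dimension. Laws of large numbers for minimum matching in this setting are due to Wästlund [15] and Larsson [6].

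Less is known about the maximum. Talagrand [14] needed a bound on the longest edge in order to prove concentration of $S_n$. Frieze and Sorkin [5] showed that, for uniform costs, its expectation is $\Theta((\log n)/n)$. This estimate underlies their comparison of (1) with the asymmetric travelling salesman problem. Parisi and Wästlund [12] determined the longest edge of a minimum partial matching that leaves a fixed fraction of the vertices uncovered. For perfect matchings, to our knowledge, neither the leading constant nor a limit law has been established.

The difficulty is that the local limit theorem of [1] describes a typical edge, whereas the longest edge is decided by events of probability about $1/n$. Whether an edge is used depends on the whole matrix, so rare global configurations could compete with rare local ones.

We show that they do not. This gives the limit law of the longest edge for $q\le1$, its asymptotic independence from $S_n$ for $q=1$, and its leading constant for every $q>0$.

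## 2. The quantities under study

### 2.1. Problem description

Throughout, the costs are positive and have a density $f$ such that
$$f(x)=qx^{q-1}\bigl(1+O(x^{\eta})\bigr)\quad\text{as }x\downarrow0,\qquad\text{for some }q>0,\ \eta>q/2. \tag{2}$$
The uniform law on $[0,1]$ and the standard exponential law satisfy (2) with $q=1$. We work with the rescaled costs $w_{ij}=n^{1/q}c_{ij}$. The optimal matching, which is almost surely unique, is denoted by $M$.

### 2.2. The extremal statistics

Put
$$L_n=\max_{e\in M}w_e,\qquad B_n=\max\Bigl\{\max_i\min_jw_{ij},\ \max_j\min_iw_{ij}\Bigr\}.$$
Clearly $L_n\ge B_n$. For an edge $e=(u,v)$ define
$$x_e=\min_{j\ne v}w_{uj},\qquad y_e=\min_{i\ne u}w_{iv},\qquad \omega_e=w_e-x_e-y_e,\qquad p_e=\frac{x_e}{x_e+y_e}.$$
Thus $x_e$ and $y_e$ are the cheapest alternatives at the two ends of $e$. For $q=1$, set
$$t_n=\log n+\log\log n,\qquad \Xi_n=\sum_{e\in M}\delta_{(w_e-t_n,\;p_e)},\qquad V_n=\sqrt n\,\bigl(S_n-\zeta(2)\bigr).$$
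We regard $\Xi_n$ as a point process on $(-\infty,\infty]\times[0,1]$, with the vague topology.

### 2.3. Contributions

The proofs rest on two propositions. Proposition 1 controls the cost of rerouting the optimal matching after any one of its edges is deleted. It reduces upper bounds on $L_n$ to computations with independent random variables. Proposition 2 turns a long edge into a typical one by subtracting constants from its row and its column, which makes the local limit theorem applicable.

Several ingredients come from earlier work. The use of expansion to control alternating paths goes back to [5, 14]. Row and column reduction combined with lack of memory is classical in this subject; see [7]. For the independence statement we follow the scheme of Feng, Jiang, Liu and Xiong [4]: apply inclusion–exclusion to the exceedances, and use that the sum is insensitive to the few rows involved in each term.

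## 3. Theoretical results

We present the results in the order $q=1$, $q<1$, $q>1$. The proofs are in Section 5.

### 3.1. The limiting distribution for $q=1$

Let $\Pi$ be a Poisson process on $\mathbb R\times[0,1]$ with intensity $\nu(ds\,dp)=e^{-s}\,ds\,dp$.

**Theorem 1.** *Assume (2) with $q=1$. Then $\Xi_n$ converges in distribution to $\Pi$. In particular, for every $s\in\mathbb R$,*
$$P(L_n\le\log n+\log\log n+s)\to\exp(-e^{-s}).$$

**Theorem 2.** *Assume (2) with $q=1$. Then $(V_n,\Xi_n)$ converges in distribution to $(V,\Pi)$, where $V\sim N(0,4\zeta(2)-4\zeta(3))$ is independent of $\Pi$.*

The convergence of $V_n$ alone, for uniform costs, is Mordant's theorem [10], which we use. The new assertion is the joint limit.

**Remark 1.** Deleting all entries larger than $\tau$ preserves the optimal matching exactly when $\tau\ge L_n$. Some perfect matching survives already at $\tau=\log n+O_p(1)$, by [3]. Optimality therefore requires an additional $\log\log n$.

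**Remark 2.** Lemma 6 below shows that $w_e=x_e+y_e+O_p(1)$ for the longest edge $e$. By Theorem 1, $p_e$ is asymptotically uniform. So the longest edge joins two moderately isolated vertices, and its length is split uniformly between them. The freedom in this split produces the term $\log\log n$.

### 3.2. The limiting distribution for $q<1$

**Theorem 3.** *Assume (2) with $q<1$. Then $P(L_n^q\le\log(2n)+s)\to\exp(-e^{-s})$ for every $s\in\mathbb R$, and $L_n^q-B_n^q\to0$ in probability.*

### 3.3. The asymptotics for $q>1$

**Theorem 4.** *Assume (2) with $q>1$, and put $\rho_n=(\frac12\log n)^{1/q}$. For every $\delta>0$ there is a constant $C_\delta$ such that, for all large $n$,*
$$P\bigl(2\rho_n-(\log\log n)^2\le L_n\le2\rho_n+C_\delta\bigr)\ge1-\delta .$$

For every $q$ we have $B_n^q=\log n+O_p(1)$; see Step 1 of the proof of Theorem 3. This gives the following consequence.

**Corollary 1.** *Under (2), $L_n/B_n\to\max\{1,2^{1-1/q}\}$ in probability.*

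## 4. Concluding remarks

1. The three regimes correspond to the cheapest way of splitting a length $t$ as $x+y$ when the probability is $\exp(-x^q-y^q)$. One endpoint takes everything when $q<1$, all splits tie when $q=1$, and the even split wins when $q>1$.

2. For $q>1$ we do not obtain a limit law. The expected scale of fluctuation is $(\log n)^{1/q-1}$, which tends to zero. Reaching it appears to require a quantitative local limit theorem.

3. Our proof of Proposition 1 uses the bipartite structure. We do not treat matchings on the complete graph or travelling salesman tours.

## 5. Proofs

Section 5.1 develops tools that hold for all $q$, and Sections 5.2 and 5.3 prove the theorems. Lemmas 1–5 are proved in the Appendix. Constants $C$ do not depend on $n$ and may change from line to line.

### 5.1. Tools common to all pseudo-dimensions

#### 5.1.1. Prelude: duality and expansion

For a real square matrix $w$, let $\operatorname{val}(w)$ be the minimum cost of a perfect matching. For $e=(i,j)$, let $w^e=w^{ij}$ be $w$ without row $i$ and column $j$, and put
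$$D_{ij}(w)=\operatorname{val}(w)-\operatorname{val}(w^{ij}).$$

An *optimal dual* is a pair of vectors $(a,b)$ with $a_i+b_j\le w_{ij}$ for all $i,j$ and $\sum a_i+\sum b_j=\operatorname{val}(w)$. One exists by linear programming duality. A feasible pair is optimal exactly when $a_i+b_j=w_{ij}$ on an optimal matching. We may add a constant to $b$ and subtract it from $a$. An optimal dual is *balanced* if $0$ is a median of $b$. We fix one measurably for each matrix.

**Lemma 1.** *Let $w$ be a real square matrix.*

*(i) Every optimal dual satisfies $D_{ij}\le a_i+b_j$ for all $i,j$.*

*(ii) For each row $i$ there is an optimal dual with $b_j=D_{ij}$ for all $j$. The same holds for columns.*

*(iii) $D_{ij}\ge D_{il}+D_{kj}-w_{kl}$ for all rows $i,k$ and columns $j,l$.*

The *reference model* has i.i.d. entries with
$$P(w_{ij}>t)=e^{-t^q/n},\qquad t\ge0. \tag{3}$$
Let $K=(64\cdot39)^{1/q}$. A nonnegative $m\times m$ matrix is *expanding* if it and its transpose have the following property. Whenever $A$ is a nonempty set of rows and $B$ is a set of columns with $|B|\ge m/32$ and $m-|B|\le32|A|$, some entry in $A\times B$ is at most $K\bigl(\log(em/|A|)\bigr)^{1/q}$.

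**Lemma 2.** *Under (3), with probability $1-O(1/n)$, all square submatrices of $w$ of order at least $n-2$ are expanding.*

**Lemma 3.** *Put $\gamma=q/(q+1)$ and $\phi(t)=C_0\exp(-t^\gamma/C_0)$, where $C_0=C_0(q)$ is large enough. Let $(a,b)$ be an optimal dual of an expanding $m\times m$ matrix, and let $t\ge0$.*

*(i) If at least $m/32$ of the $b_j$ are nonnegative, then $\#\{j:b_j<-t\}\le\#\{i:a_i>t\}\le m\phi(t)$.*

*(ii) If $(a,b)$ is balanced, then $\#\{i:|a_i|>t\}$ and $\#\{j:|b_j|>t\}$ are at most $2m\phi(t)$.*

Put $\ell_n=(\log n)^{2+1/q}$. For large $n$, Lemma 3(ii) shows that
$$L_n<\ell_n\quad\text{whenever }w\text{ is expanding}. \tag{4}$$

**Lemma 4.** *A model satisfying (2) can be coupled with (3) so that, with probability tending to one, the two have the same $M$, $S_n$ and $B_n$, and the same $(w_e,x_e,y_e)_{e\in M}$.*

From now on we work in the reference model, and write $\theta=(n-1)/n$.

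#### 5.1.2. Intermezzo: deleting an edge of the optimal matching

Call an $m\times m$ matrix *$\Lambda$-regular* if there are numbers $r_i,r_j'\ge0$ such that
$$D_{ij}\ge-r_i-r'_j\ \text{ for all }i,j,\qquad \frac1m\sum_ir_i^2\le\Lambda^2,\qquad\frac1m\sum_jr_j'^2\le\Lambda^2 .$$
We take the admissible $(r,r')$ of least Euclidean norm, so that it is a function of the matrix.

**Proposition 1.** *For every $\delta>0$ there is $\Lambda$ such that, for all large $n$, with probability at least $1-\delta$ the matrix $w^e$ is $\Lambda$-regular for every $e\in M$.*

**Proof.** *Step 1: two rows and two columns can usually be deleted cheaply.* Let $Q=(i,i',j,j')$ consist of two distinct rows and two distinct columns, and let $w^Q$ be $w$ without them. Take the balanced dual $(a,b)$ of $w^Q$, and extend it by the value $-t$ at the four vertices of $Q$, where $t>0$. If the extension is feasible for $w$, then
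$$\operatorname{val}(w^Q)\le\operatorname{val}(w)+4t. \tag{5}$$
Given $w^Q$, feasibility fails with probability at most
$$\frac2n\sum_k(a_k-t)_+^q+\frac2n\sum_l(b_l-t)_+^q .$$
If $w^Q$ is expanding, Lemma 3(ii) bounds this by a quantity $\varepsilon(t)$ that does not depend on $n$ and tends to $0$ as $t\to\infty$.

Call $Q$ *good* if (5) holds and the balanced dual of $w$ is at most $t$ at all four vertices of $Q$. If $w$ is expanding, the second condition fails for a fraction at most $8\phi(t)$ of the quadruples. By Markov's inequality we can fix $t$ so that, with probability at least $1-\delta$, the event of Lemma 2 holds and at least half of all quadruples are good. The rest of the proof is deterministic on this event.

*Step 2: many cheap paths avoid $e$.* Fix $e\in M$ and a good $Q$, and let $M^Q$ be optimal for $w^Q$. The symmetric difference $M\triangle M^Q$ consists of alternating cycles and exactly two vertex-disjoint paths. Each path starts and ends with an edge of $M$, so it joins a row of $Q$ to a column of $Q$.

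For a component $H$, let $\Delta(H)$ be the cost of $H\setminus M$ minus the cost of $H\cap M$. By (5), these numbers sum to at most $4t$. Cycles have $\Delta\ge0$, because $M$ is optimal. If $H$ is a path from $k$ to $l$, then $M\triangle H$ is a perfect matching of $w^{kl}$, so $\Delta(H)\ge-D_{kl}(w)\ge-2t$ by Lemma 1(i). Hence both paths have $\Delta\le6t$.

One of the two paths, say $H$ from $k$ to $l$, does not contain $e$. Then $(M\triangle H)\setminus\{e\}$ is a perfect matching of $(w^e)^{kl}$. Since $\operatorname{val}(w^e)=\operatorname{val}(w)-w_e$, we obtain
$$D_{kl}(w^e)\ge-6t. \tag{6}$$
There are $n^2(n-1)^2$ quadruples, and each pair $(k,l)$ lies in $4(n-1)^2$ of them. So (6) holds for at least $n^2/8$ pairs.

*Step 3: from many pairs to all pairs.* We now work in $w^e$, which has order $m=n-1$. Call a row or column *rich* if it lies in at least $m/16$ pairs satisfying (6). There are at least $m/16$ rich rows and at least $m/16$ rich columns. By expansion, some rich row $k$ and rich column $l$ satisfy $w_{kl}\le K':=K(\log(16e))^{1/q}$.

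By Lemma 1(ii), $(D_{kj}+6t)_j$ is the column part of an optimal dual. Since $k$ is rich, Lemma 3(i) gives
$$\#\{j:D_{kj}<-6t-z\}\le m\phi(z),\qquad z\ge0 .$$
The same bound holds for $(D_{il})_i$. Set $r_i=(-D_{il})_++K'$ and $r'_j=(-D_{kj})_+$. Their mean squares are bounded in terms of $t$ and $q$, and $D_{ij}\ge-r_i-r_j'$ by Lemma 1(iii). ∎

We use Proposition 1 as follows. Let $e=(u,v)$ be any edge such that $w^e$ is $\Lambda$-regular, and put
$$X=\min_{j\ne v}(w_{uj}+r_j'),\qquad Y=\min_{i\ne u}(w_{iv}+r_i).$$
If $e\in M$, comparison with the best matching through $(u,j)$ and $(i,v)$ gives $w_e\le w_{uj}+w_{iv}-D_{ij}(w^e)$. Hence
$$e\in M\ \Longrightarrow\ w_e\le X+Y. \tag{7}$$
Given $w^e$, the variables $w_e$, $X$ and $Y$ are independent, and
$$P(X>z\mid w^e)=\exp\Bigl(-\frac1n\sum_j(z-r'_j)_+^q\Bigr). \tag{8}$$
The analogous formula holds for $Y$.

Let $N_\Lambda(t)$ count the edges $e\in M$ such that $w_e>t$ and $w^e$ is $\Lambda$-regular. The density of $w_e$ is at most $qz^{q-1}/n$, so
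$$EN_\Lambda(t)\le n\,\sup\int_t^\infty qz^{q-1}P(X+Y>z\mid w^e)\,dz, \tag{9}$$
where the supremum is over $\Lambda$-regular $w^e$.

### 5.2. The proofs of Theorems 1 and 2

In this section $q=1$. The entries are exponential with mean $n$, and $V_n=(\operatorname{val}(w)-n\zeta(2))/\sqrt n$. For each $e$, the variables $w_e,x_e,y_e$ are independent, and
$$P(x_e+y_e>z)=(1+\theta z)e^{-\theta z},\qquad z\ge0. \tag{10}$$

#### 5.2.1. Prelude: typical edges

In the Poisson weighted infinite tree, the costs of the edges from a vertex to its children form a rate-one Poisson process on $(0,\infty)$, independently for different vertices. We use two published results; see also [13] for this formulation.

**(A)** (Aldous [1].) The tree carries variables $H_v$, with $P(H_v>z)=(1+e^z)^{-1}$, satisfying $H_v=\min_k(w_{vk}-H_k)$, where $k$ runs over the children of $v$. The rooted weighted bipartite graph, with $M$ marked, converges locally in distribution to this tree with a marked perfect matching. In the limit, the root is matched to the child that attains its minimum.

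**(B)** (Bandyopadhyay [2].) Each $H_v$ is a measurable function of the weighted subtree below $v$.

Let $U_1,U_2$ be independent with $P(U_i>z)=(1+e^z)^{-2}$, and put $g(\omega)=P(U_1+U_2>\omega)$. Then
$$\int_{\mathbb R} e^\omega g(\omega)\,d\omega=(Ee^{U_1})^2=\Bigl(\int_{\mathbb R}\frac{e^z\,dz}{(1+e^z)^2}\Bigr)^2=1. \tag{11}$$

**Lemma 5.** *Let $\psi$ be bounded and almost everywhere continuous, with compact support in $\{x>0,\ y>0,\ x+y+\omega>0\}$. Then, in probability,*
$$\frac1n\sum_{e\in M}\psi(x_e,y_e,\omega_e)\to\iiint\psi(x,y,\omega)\,e^{-x-y}g(\omega)\,dx\,dy\,d\omega .$$

#### 5.2.2. Intermezzo: from long edges to typical edges

We first show that long edges have bounded $\omega_e$.

**Lemma 6.** *For every $s\in\mathbb R$,*
$$\lim_{R\to\infty}\limsup_{n\to\infty}P\bigl(\exists e\in M:\ w_e>t_n+s,\ |\omega_e|>R\bigr)=0 .$$

**Proof.** Put $t=t_n+s$. Given all other entries, $\omega_e$ has density at most $1/n$. By (10), the expected number of edges with $w_e>t$ and $\omega_e<-R$ is at most
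$$n\int_R^\infty P(x_e+y_e>t+z)\,dz\to e^{-s-R}.$$

Next consider $\omega_e>R$. By Proposition 1, it is enough to fix $\Lambda$ and count the edges for which $w^e$ is $\Lambda$-regular. Condition on such a $w^e$, and set $Z=X-x_e\ge0$ and $Z'=Y-y_e\ge0$. By lack of memory, $x_e,y_e,Z,Z'$ are independent. By (7), $e\in M$ implies $\omega_e\le Z+Z'$.

For $\omega\ge0$ we have $P(x_e+y_e>t-\omega)\le(1+t)e^{-\theta(t-\omega)}$, and $n(1+t)e^{-\theta t}$ is bounded. So the expected count is at most
$$C\sup\int_R^\infty e^{\theta\omega}P(Z+Z'\ge\omega)\,d\omega\le C\sup E\bigl[e^{\theta(Z+Z')};\,Z+Z'>R\bigr], \tag{12}$$
with the supremum over $\Lambda$-regular $w^e$.

The column $j_0$ that attains $x_e$ is uniform, and the excesses $w_{uj}-x_e$ of the other columns are independent exponentials with mean $n$. The event $Z>z$ requires $r'_{j_0}>z$. Write $F(z)$ for the fraction of $j$ with $r_j'>z$. For $z>0$ we obtain
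$$P(Z>z)=F(z)\exp\Bigl(-\frac1n\sum_j(z-r_j')_+\Bigr)\le\min\{1,\Lambda^2z^{-2}\}\,e^{\Lambda-\theta z}.$$
It follows that $Ee^{\theta Z}\le C$ and $E[e^{\theta Z};Z>R/2]\le C/R$ for $R\ge1$, with $C$ depending only on $\Lambda$. The same holds for $Z'$. Hence (12) is $O(1/R)$. ∎

Fix $R>0$. For a bounded nondegenerate rectangle $I\subset\mathbb R\times[0,1]$, let $\psi_n^I(x,y,\omega)$ be the indicator of
$$x,y\ge R,\qquad|\omega|\le R,\qquad\Bigl(x+y+\omega-t_n,\ \frac{x}{x+y}\Bigr)\in I .$$
We abbreviate $\psi(x_e,y_e,\omega_e)$ to $\psi(e)$, and put $c_R=\int_{-R}^Re^\omega g(\omega)\,d\omega$.

**Proposition 2.** *Let $I_1,\dots,I_k$ be such rectangles, not necessarily distinct, and let $h\ge0$ be bounded and Lipschitz. Then*
$$E\Bigl[h(V_n)\sum_{\substack{e_1,\dots,e_k\in M\\ \text{distinct}}}\ \prod_{\alpha=1}^k\psi_n^{I_\alpha}(e_\alpha)\Bigr]=Eh(V_n)\prod_{\alpha=1}^kc_R\,\nu(I_\alpha)+o(1). \tag{13}$$

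**Proof.** *Step 1: a comparison function.* For $\psi$ supported in $[R,\infty)^2\times[-R,R]$, put
$$\bar\psi(\omega)=\iint\psi(x,y,\omega)e^{-x-y}\,dx\,dy .$$
In the variables $s=x+y+\omega-t_n$ and $p=x/(x+y)$ we have
$$e^{-x-y}\,dx\,dy=\frac{t_n+s-\omega}{n\log n}\,e^{\omega-s}\,ds\,dp .$$
Hence $n\bar\psi_n^I(\omega)\to\nu(I)e^\omega$, uniformly for $|\omega|\le R$. Define
$$\psi_*^I(x,y,\omega)=\frac{\nu(I)\,e^{2R+\omega}}{(1-e^{-1})^2}\,\mathbf 1\{x,y\in[R,R+1],\ |\omega|\le R\}.$$
Then $\bar\psi_*^I(\omega)=\nu(I)e^\omega$ on $[-R,R]$. We will show that replacing every $\psi_n^{I_\alpha}$ by $\psi_*^{I_\alpha}/n$ changes the left side of (13) by $o(1)$. In Steps 2 and 3, $(\psi_1,\dots,\psi_k)$ denotes either of these two families. For large $n$, both vanish unless $x,y\le2\log n$.

*Step 2: discarding interacting edges.* Fix vertex-disjoint edges $e_\alpha=(u_\alpha,v_\alpha)$. Let $x_\alpha$ be the minimum of row $u_\alpha$ outside the columns $v_1,\dots,v_k$, and define $y_\alpha$ in the same way for column $v_\alpha$. Consider the event
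$$\mathcal E=\{w_{u_\alpha v_\beta}\ge x_\alpha+y_\beta\ \text{ for all }\alpha\ne\beta\}.$$
On $\mathcal E$ we have $x_{e_\alpha}=x_\alpha$ and $y_{e_\alpha}=y_\alpha$. We claim that
$$E\prod_\alpha\psi_\alpha(e_\alpha)\le Cn^{-2k},\qquad E\Bigl[\prod_\alpha\psi_\alpha(e_\alpha);\,\mathcal E^c\Bigr]\le Cn^{-2k}\,\frac{\log n}{n}. \tag{14}$$

Integrating over the $k$ entries $w_{e_\alpha}$, the conditions $|\omega_{e_\alpha}|\le R$ give a factor at most $(2R/n)^k$. For the second family, another factor $(C/n)^k$ is explicit. For the first family, we need $x_\alpha+y_\alpha\ge t_n-C$ for every $\alpha$. These events are independent, and each has probability at most $C/n$. This proves the first bound.

If the product is nonzero and $\mathcal E$ fails, then $w_{u_\alpha v_\beta}\le4\log n$ for some $\alpha\ne\beta$. This event is independent of all $x_\alpha,y_\alpha$ and has probability at most $4k^2(\log n)/n$. The second bound follows.

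*Step 3: row and column reduction.* Let $\tilde w$ be obtained from $w$ by subtracting $x_\alpha$ from row $u_\alpha$ and $y_\alpha$ from column $v_\alpha$, for every $\alpha$. This lowers the cost of every perfect matching by $\sum(x_\alpha+y_\alpha)$, so $M$ is a function of $\tilde w$. Put $\tilde V=(\operatorname{val}(\tilde w)-n\zeta(2))/\sqrt n$. On $\mathcal E$, when the product in (14) is nonzero, $|V_n-\tilde V|\le4k(\log n)/\sqrt n$.

There are at most $n^{2k}$ tuples. By (14), the left side of (13), for either family, is within $o(1)$ of the sum over all vertex-disjoint tuples of
$$E\Bigl[h(\tilde V)\,\mathbf 1_{\mathcal E}\prod_\alpha\psi_\alpha(e_\alpha)\mathbf 1\{e_\alpha\in M\}\Bigr]. \tag{15}$$

Now use $(x_\alpha,y_\alpha)_\alpha$ and $\tilde w$ as coordinates. Writing a nonnegative vector as its minimum plus its vector of excesses factorizes Lebesgue measure. The $k\times k$ block $(w_{u_\alpha v_\beta})$ is only translated. The density also factorizes, because
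$$\frac1n\sum_{i,j}w_{ij}=\frac1n\sum_{i,j}\tilde w_{ij}+\sum_\alpha(x_\alpha+y_\alpha).$$
The event $\mathcal E$ says that the off-diagonal entries of the block of $\tilde w$ are nonnegative. On $\mathcal E$ we have $\tilde w_{e_\alpha}=\omega_{e_\alpha}$, and the only constraints linking the two sets of coordinates are $x_\alpha+y_\alpha+\tilde w_{e_\alpha}>0$. They hold automatically on the support of the $\psi_\alpha$.

Therefore there is a measure $\mu$, the same for both families, such that (15) equals
$$\int h(\tilde V)\prod_\alpha\bar\psi_\alpha(\tilde w_{e_\alpha})\mathbf 1\{e_\alpha\in M\}\,\mu(d\tilde w).$$
By Step 1, the values for the two families agree up to a factor $1+o(1)$. Their sums over tuples are bounded by (14), so these sums differ by $o(1)$.

*Step 4: the law of large numbers.* For the second family, the sum inside (13) equals
$$\prod_\alpha\Bigl(\frac1n\sum_{e\in M}\psi_*^{I_\alpha}(e)\Bigr)+O(1/n).$$
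This is bounded, and by Lemma 5 it converges in probability to $\prod_\alpha c_R\nu(I_\alpha)$. Multiplying by $h(V_n)$ and taking expectations gives (13). ∎

#### 5.2.3. Finale: proofs of Theorems 1 and 2

Let $h$ be Lipschitz and bounded between two positive constants, and let $P^h$ have density $h(V_n)/Eh(V_n)$. Put $N_R(I)=\sum_{e\in M}\psi_n^I(e)$.

For disjoint rectangles $I$, Proposition 2 gives the limits of all mixed factorial moments of the $N_R(I)$ under $P^h$. By the Bonferroni inequalities, these counts converge under $P^h$ to independent Poisson variables with means $c_R\nu(I)$.

We now remove the truncation. Since $P(x_e<R,\ x_e+y_e>z)\le Re^{-\theta z}$, the expected number of edges with $w_e>t_n+s$, $|\omega_e|\le R$ and $\min(x_e,y_e)<R$ is $O(1/\log n)$. With Lemma 6, this gives
$$\lim_{R\to\infty}\limsup_{n\to\infty}P\bigl(N_R(I)\ne\Xi_n(I)\bigr)=0 .$$
No mass escapes to $+\infty$. Indeed, by (10), the expected number of edges with $w_e>t_n+s$ and $|\omega_e|\le R$ is at most $2Re^{R-s}+o(1)$. Combined with Lemma 6 at $s=0$, this shows that $\limsup_nP(L_n>t_n+s)\to0$ as $s\to\infty$.

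Both estimates also hold under $P^h$, whose density is bounded. By (11), $c_R\to1$. Thus $\Xi_n$ converges in distribution to $\Pi$ under $P^h$. The choice $h=1$ proves Theorem 1.

For general $h$ and any bounded continuous functional $G$, we have shown that
$$E[h(V_n)G(\Xi_n)]-Eh(V_n)\,EG(\Pi)\to0 .$$
By linearity this extends to all bounded Lipschitz $h$. Mordant [10, Theorem 1.1] proved that $V_n$ converges in distribution to $N(0,4\zeta(2)-4\zeta(3))$ for uniform costs on $[0,1]$. Lemma 4 transfers this to the reference model, and Theorem 2 follows. ∎

### 5.3. The proofs of Theorems 3 and 4

#### 5.3.1. Prelude: the tail of $X+Y$

**Lemma 7.** *Condition on a $\Lambda$-regular $w^e$, where $n\ge2$.*

*(i) If $q<1$, then $P(X+Y>z)\le(2+\varepsilon(z))e^{-\theta z^q}$, where $\varepsilon$ depends only on $q$ and $\Lambda$, and $\varepsilon(z)\to0$ as $z\to\infty$.*

*(ii) If $q>1$, then $P(X+Y>2\Lambda+2\rho)\le(1+2\theta\rho^q)e^{-2\theta\rho^q}$ for all $\rho\ge0$.*

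**Proof.** (i) For $z>0$ and $r\ge0$ we have $(z-r)_+^q\ge z^q-rz^{q-1}$. By (8), both $X$ and $Y$ have tails at most $\exp(-\theta z^q+\Lambda z^{q-1})$, and hence at most $Ce^{-\theta z^q}$. In particular,
$$P(X>z/2,\ Y>z/2)\le C\exp(-\theta2^{1-q}z^q)=o(e^{-\theta z^q}).$$
For $0\le y\le z/2$, concavity gives
$$z^q-(z-y)^q\le qy(z-y)^{q-1}\le\min\{qy^q,\ qy(z/2)^{q-1}\}.$$
So for every $A>0$,
$$P(X+Y>z,\ Y\le z/2)\le e^{-\theta z^q+\Lambda(z/2)^{q-1}}\Bigl(e^{qA(z/2)^{q-1}}+E\bigl[e^{q\theta Y^q};Y>A\bigr]\Bigr).$$
Since $q<1$, the last expectation tends to $0$ uniformly as $A\to\infty$. Let $z\to\infty$ and then $A\to\infty$, and add the symmetric term.

(ii) By Jensen's inequality and (8), $P(X>z)\le\exp(-\theta(z-\Lambda)_+^q)$, and likewise for $Y$. Let $\xi_1,\xi_2$ be independent standard exponentials. Then $X+Y$ is stochastically dominated by
$$2\Lambda+(\xi_1/\theta)^{1/q}+(\xi_2/\theta)^{1/q}\le2\Lambda+2\Bigl(\frac{\xi_1+\xi_2}{2\theta}\Bigr)^{1/q}.$$
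The claim follows from $P(\xi_1+\xi_2>z)=(1+z)e^{-z}$. ∎

#### 5.3.2. Finale: proofs of Theorems 3 and 4

**Proof of Theorem 3.** *Step 1: the lower bound.* Define $t$ by $t^q=\log(2n)+s$. Call a row or column *remote* if all its entries exceed $t$, and let $N_0$ count the remote rows and columns. Any $k$ given rows and $l$ given columns are all remote with probability $\exp(-t^q(k+l-kl/n))$. So the factorial moments of $N_0$ converge to those of a Poisson variable with mean $e^{-s}$, and
$$P(B_n\le t)\to\exp(-e^{-s}).$$
This step is valid for every $q>0$.

*Step 2: the upper bound.* Fix $\delta>0$ and take $\Lambda$ from Proposition 1. By (9) and Lemma 7(i),
$$EN_\Lambda(t)\le(2+o(1))\,n\,e^{-\theta t^q}=e^{-s}+o(1)=EN_0+o(1).$$
The expected number of entries smaller than $\ell_n$ that lie in a remote row and a remote column is $O(\ell_n^q/n)$. By (4), with probability $1-o(1)$ no edge of $M$ joins two remote vertices.

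Let $\Omega$ be the intersection of this event with that of Proposition 1. On $\Omega$, $N_\Lambda(t)$ counts all edges of $M$ longer than $t$, and $N_\Lambda(t)\ge N_0$. By the Cauchy–Schwarz inequality,
$$P(B_n\le t<L_n,\ \Omega)\le E[N_\Lambda(t)-N_0;\Omega]\le o(1)+E[N_0;\Omega^c]\le o(1)+C\sqrt\delta,$$
where $C$ depends only on $s$. Letting $\delta\to0$ gives the limit law.

Finally, $L_n^q-\log(2n)\ge B_n^q-\log(2n)$, and both sides have the same limit law. So their difference tends to $0$ in probability. ∎

**Proof of Theorem 4.** *Step 1: the upper bound.* Take $\Lambda$ from Proposition 1, with $\delta/2$ in place of $\delta$, and let $t=2\Lambda+2(\rho_n+1)$. In (9), substitute $z=2\Lambda+2\rho$ and then $\sigma=2\theta\rho^q$. On the range of integration, $qz^{q-1}dz\le C\,d\sigma$. Lemma 7(ii) yields
$$EN_\Lambda(t)\le Cn(2+\sigma_0)e^{-\sigma_0},\qquad \sigma_0=2\theta(\rho_n+1)^q\ge\log n+2q\rho_n^{q-1}-o(1).$$
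This tends to $0$, because $\rho_n^{q-1}/\log\log n\to\infty$. Hence $P(L_n>t)\le\delta/2+o(1)$.

*Step 2: candidates for a long edge.* Write $\rho=\rho_n$ and $\kappa=(\log\log n)^2/4$. Call $e$ a *candidate* if
$$x_e>\rho,\qquad y_e>\rho,\qquad 2\rho-2\kappa-1\le w_e<2\rho-2\kappa .$$
The number $N$ of candidates satisfies $EN\sim q(2\rho)^{q-1}\to\infty$.

For two vertex-disjoint edges, the conditions share only two entries, so their joint probability is $e^{2\rho^q/n}=1+o(1)$ times the product. Pairs that share a vertex contribute $O\bigl(n^3\cdot n^{-3/2}\cdot(\rho^{q-1}/n)^2\bigr)=o(1)$ to $EN^2$. By Chebyshev's inequality, $N/EN\to1$ in probability.

*Step 3: most candidates are used.* Let $e=(u,v)$ be a candidate, and let $(a,b)$ be the balanced dual of $w^e$. Suppose that
$$w_{uj}\ge\rho-\kappa+b_j\quad(j\ne v),\qquad w_{iv}\ge\rho-\kappa+a_i\quad(i\ne u). \tag{16}$$
Then every perfect matching that avoids $e$ costs at least $\operatorname{val}(w^e)+2\rho-2\kappa>\operatorname{val}(w^e)+w_e$. So $e\in M$.

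The matrix $w^e$ is independent of the event that $e$ is a candidate, and it is expanding with probability $1-o(1)$. Condition on that event and on an expanding $w^e$. By Lemma 3(ii) and the Cauchy–Schwarz inequality, the first half of (16) fails with probability at most
$$\frac1n\sum_{j:\,b_j>\kappa}(\rho+b_j)^q\le C(\log n)\,\phi(\kappa)^{1/2}.$$
This tends to $0$, since $\kappa^\gamma$ has order $(\log\log n)^{2\gamma}$ and $2\gamma>1$ for $q>1$. The second half of (16) is symmetric.

So the expected number of candidates outside $M$ is $o(EN)$. With probability $1-o(1)$ some candidate belongs to $M$, and then $L_n\ge2\rho-2\kappa-1\ge2\rho-(\log\log n)^2$. ∎

## Appendix

### A.1. Proofs of the auxiliary results in Section 5.1.1

**Proof of Lemma 1.** (i) The restriction of $(a,b)$ is feasible for $w^{ij}$, so $\operatorname{val}(w^{ij})\ge\operatorname{val}(w)-a_i-b_j$.

(ii) By (i), $D_{ij}\le w_{ij}$. Lowering the entry $w_{ij}$ to $D_{ij}$ does not change the optimal value. An optimal dual of the lowered matrix is therefore an optimal dual of $w$, and it satisfies $a_i+b_j=D_{ij}$. Shift it so that $a_i=0$.

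Do this for every $j$, and take the coordinatewise maximum of the vectors $a$ and the coordinatewise minimum of the vectors $b$. The resulting pair is feasible and tight on an optimal matching, so it is optimal. It has $a_i=0$ and $b_j\le D_{ij}$ for all $j$. Equality follows from (i).

(iii) Take an optimal dual with $a_i+b_j=D_{ij}$. Then
$$D_{ij}=(a_i+b_l)+(a_k+b_j)-(a_k+b_l)\ge D_{il}+D_{kj}-w_{kl}.\qquad∎$$

**Proof of Lemma 2.** Fix a submatrix of order $m\ge n-2\ge n/2$. For $|A|=k$, there are at most $(em/k)^k$ choices of $A$ and at most $(em/k)^{32k}$ choices of $B$. A given pair violates the condition with probability at most
$$\exp\Bigl(-\frac{km}{32n}K^q\log\frac{em}k\Bigr)\le(em/k)^{-39k}.$$
So the submatrix fails to be expanding with probability at most $2\sum_{k=1}^m(em/k)^{-6k}=O(n^{-5})$. There are $O(n^4)$ submatrices. ∎

**Proof of Lemma 3.** (i) Let $A(t)=\{i:a_i>t\}$. On an optimal matching $a_i+b_j=w_{ij}\ge0$, so the partner of a column with $b_j<-t$ lies in $A(t)$. This gives the first inequality.

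Put $z_0=0$ and $z_k=z_{k-1}+K(\log(e2^k))^{1/q}$. We show by induction that $|A(z_k)|\le m2^{-k}$, which is trivial for $k=0$. Suppose that it holds for $k-1$ and fails for $k$. The set $B=\{j:b_j\ge-z_{k-1}\}$ satisfies $|B|\ge m/32$ and $m-|B|\le m2^{1-k}\le2|A(z_k)|$. By expansion, some $(i,j)\in A(z_k)\times B$ has
$$w_{ij}\le z_k-z_{k-1}<a_i+b_j,$$
which contradicts feasibility. Since $z_k\le Ck^{1/\gamma}$, the second inequality follows.

(ii) At least half of the $b_j$ are nonnegative. At least half are nonpositive, and their partners have $a_i\ge0$. Apply (i) to the matrix and to its transpose. ∎

**Proof of Lemma 4.** For large $n$, the truncated matrix $(w_{ij}\wedge\ell_n)$ determines whether $w$ is expanding. If it is, then $L_n<\ell_n$ by (4), and expansion with $|A|=1$ gives $x_e,y_e<\ell_n$ for all $e$. On this event, the truncated matrix determines all the quantities in the lemma. By Lemma 2, it suffices to show that the two truncated matrices are close in total variation.

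Put $\varepsilon_n=\ell_nn^{-1/q}$ and $\eta'=\min(\eta,q)>q/2$. In the reference model, the unscaled costs have density $f_0(x)=qx^{q-1}e^{-x^q}$. On $(0,\varepsilon_n)$ we have $f/f_0=1+O(\varepsilon_n^{\eta'})$. So the squared Hellinger distance between the two laws of $c_{11}\wedge\varepsilon_n$ is $O(\varepsilon_n^{q+2\eta'})$. For $n^2$ independent entries it is
$$O\bigl(n^{1-2\eta'/q}\,\ell_n^{q+2\eta'}\bigr)=o(1).\qquad∎$$

### A.2. Proof of the auxiliary result in Section 5.2.1

**Proof of Lemma 5.** The limiting measure is absolutely continuous, so we may assume that $\psi$ is continuous. For a rooted weighted graph with a marked perfect matching, let $F$ be the value of $\psi$ at the matching edge of the root. This is a bounded functional, almost surely continuous at the limit in (A).

By (B), on the limiting tree $F$ is a measurable function of the weights alone. Given $\varepsilon>0$, choose a bounded, almost surely continuous function $F'$ of a fixed-radius weighted neighbourhood of the root, with $E|F-F'|<\varepsilon$ on the tree. By (A), the same inequality holds in the finite graph for large $n$.

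Neighbourhoods of two different rows are asymptotically independent. So the average of $F'$ over the rows converges in probability to its mean on the tree. As $\varepsilon$ is arbitrary, the average of $F$ converges in probability to $EF$.

It remains to compute $EF$. Let $\xi_1<\xi_2<\cdots$ be the costs from a vertex to its children, and let $H_1,H_2,\dots$ be their variables from (A). These are i.i.d. and independent of the $\xi_i$. The variable $H$ of the vertex satisfies
$$H-\xi_1=\min\Bigl\{-H_1,\ \min_{i\ge2}(\xi_i-\xi_1-H_i)\Bigr\}.$$
The right side is independent of $\xi_1$ and is the minimum of two independent logistic variables. So it has the law of $U_1$.

Apply the Mecke formula to the edges at the root. An inserted edge of cost $z$ is the matching edge exactly when $z<(x+U_1)+(y+U_2)$. Here $x$ and $y$ are the cheapest other edges at its two ends. They are standard exponentials, and $x,y,U_1,U_2$ are independent. Hence
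$$EF=\iiint\psi(x,y,z-x-y)\,e^{-x-y}g(z-x-y)\,dx\,dy\,dz,$$
which is the asserted integral. ∎
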